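\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\af}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\uf}{\mathfrak u}
\newcommand{\nf}{\mathfrak n}
\newcommand{\mf}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\backslash}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The principal unipotent term of the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subject to several convergence hypotheses, Hoffmann expressed the contribution of the principal unipotent conjugacy class to the Arthur-Selberg trace formula through zeta integrals and expanded it into weighted orbital integrals with explicit weights and coefficients. We give a short and unconditional proof of these formulas for every connected reductive group over a number field. It rests on Poisson summation in one root space at a time and on a scalar product inequality, which selects at each point a simple root along which the terms of the truncated kernel cancel in pairs.
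\medskip

\noindent MSC-class: 11F72 (Primary) 11S90, 11M41 (Secondary)
\end{abstract}

\section*{Introduction}

Arthur's fine geometric expansion~\cite{A-mix} writes one side of the trace formula as a linear combination of weighted orbital integrals. Its coefficients come out of an existence proof, and outside the semisimple case they have to be found by other means. Hoffmann~\cite{Ho} proposed to read them off from zeta integrals of prehomogeneous vector spaces. For the principal unipotent class of an arbitrary reductive group, he carried this plan through to a final formula (section~5 of~\cite{Ho}). That result is the subject of the present note.

The derivation in~\cite{Ho} passes through a convergence conjecture and a chain of further hypotheses. It also uses the residues of zeta integrals in several variables and a calculus of $(G,Q)$-families developed for the purpose. The conjecture has since been proved by Finis and Lapid~\cite{FL}, and its analogue for Lie algebras by Chaudouard~\cite{Ch1}, in both cases with the help of reduction theory. Starting from his convergence theorem and using $(G,M)$-families, Chaudouard evaluated the contributions of the orbits in $\mathfrak{gl}_n$ that are regular by blocks, the principal one among them. This is the closest unconditional result that we know. He has recently determined the coefficients of all orbits for~$\GL_n$ in~\cite{Ch2}, and the symplectic group of rank two is treated in~\cite{HoWa}.

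For the principal class one can do without this machinery. The terms of the truncated kernel are indexed by the subsets of the set of simple roots, so each simple root groups them into pairs. It turns out that a single well-chosen root produces all the cancellation that is needed (Lemma~\ref{cancel}). This one observation gives the absolute convergence of the unfolded kernel (Theorem~\ref{conv}) as well as the holomorphy of the truncated zeta integral (Theorem~\ref{zeta}). The explicit formula (Theorem~\ref{main}) then follows from the uniqueness of relatively invariant measures and the identity that defines Arthur's weights. We use neither the convergence theorems quoted above nor any lemma of~\cite{Ho}. There is no partition of Siegel domains, no theory of prehomogeneous zeta functions and no $(G,M)$- or $(G,Q)$-family.

Several ideas are borrowed. The ordering of terms by canonical parabolics, the use of a damping factor in this setting and the passage to the sum of the simple root spaces follow~\cite{Ho}. The way in which Poisson summation enters goes back to Tate~\cite{Ta} and Arthur~\cite{A-trI}. The scalar product inequality behind Lemma~\ref{cancel} is known as a bound for the support of Arthur's function~$\Gamma'$; see section~1.2 of~\cite{Zy}, which reports on work of Zheng and Zydor, and compare section~1.8 of~\cite{LW}. What we add is to apply it to the kernel itself.

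Here is the distribution to be computed; the notation is standard and is recalled in section~\ref{notation}. Let $G$ be a connected reductive group over a number field~$F$, not necessarily quasi-split, and let $Q=LU$ be a minimal parabolic $F$-subgroup. The principal unipotent class $C$ is the geometric conjugacy class that meets $U$ in a dense open subset. For $f\in C_c^\infty(G(\A)^1)$ and a parabolic subgroup $P=MN$ containing~$Q$, put
\[
K_{P,C}(x)=\sum_\gamma\int_{N(\A)}f(x^{-1}\gamma nx)\,dn.
\]
The sum is over those $\gamma\in M(F)$ whose geometric class $D$ in $M$ induces~$C$, which means that $C\cap DN$ is open and dense in~$DN$. The contribution of $C$ to the trace formula is
\[
J^T(f)=\int_{G(F)\bs G(\A)^1}\sum_{P\supset Q}\epsilon_P
\sum_{\delta\in P(F)\bs G(F)}\hat\tau_P(H(\delta x)-T)\,K_{P,C}(\delta x)\,dx.
\]
We show that this integral converges for every~$T$ and equals the value at $\lambda=0$ of Hoffmann's truncated zeta integral. If $f=f_S\otimes\one_{\bK^S}$ for a finite set $S$ of places containing the infinite ones, we obtain
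\[
J^T(f)=\sum_\gamma\sum_{P\supset Q}a_P(S,\gamma,0)
\int_{G^\gamma(F_S)\bs G(F_S)}f_S(x^{-1}\gamma x)\,v_P(T-H(x))\,dx.
\]
Here $\gamma\in U(F_S)$ runs through representatives of the conjugacy classes in~$C(F_S)$, the weight $v_P$ is Arthur's volume polynomial, and $a_P$ is the alternating sum~\eqref{coeff} of zeta functions.

\section{Prerequisites}

\subsection{Notation}\label{notation}

The letters $P$, $P'$ and $R$ always stand for parabolic $F$-subgroups containing~$Q$. We write $P=MN$ and $P'=M'N'$ with Levi components containing~$L$. Let $A$ be the maximal split torus of~$L$ and $\g_\beta$ its root spaces, of dimensions~$d_\beta$. Let $\Delta$ be the set of simple roots and $\Delta^P$ the subset of those occurring in~$M$.

The coroots $\check\alpha$, $\alpha\in\Delta$, form a basis of the real vector space $\af=\af_Q^G$, and the weights $\varpi_\alpha$ form the dual basis. We have $\af=\af^P\oplus\af_P$, where $\af^P$ is spanned by the $\check\alpha$ with $\alpha\in\Delta^P$ and $\af_P$ is the annihilator of~$\Delta^P$ in~$\af$. We write $X=X^P+X_P$ accordingly. For $R\subset P$, set $\af_R^P=\af_R\cap\af^P$ and $\epsilon_R^P=(-1)^{\dim\af_R^P}$. These spaces carry Haar measures compatible with direct sums. Let $\hat\tau_R^P$ be the characteristic function of the set of $X\in\af$ whose projection to $\af_R^P$ lies in the open cone spanned by the $\check\alpha_R$ with $\alpha\in\Delta^P\setminus\Delta^R$. An upper index $G$ is omitted, so that
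\[
\hat\tau_P(X)=\prod_{\alpha\notin\Delta^P}\one_{\varpi_\alpha(X)>0}.
\]

Call $\lambda\in\af_\C^*$ \emph{positive} if $\Re\lambda(\check\alpha)>0$ for all $\alpha\in\Delta$. We define linear forms $s_\alpha^P$ in~$\lambda$ and products $\theta_R^P$ of linear forms by
\[
\lambda(X^P)=\sum_{\alpha\in\Delta^P}s_\alpha^P\,\alpha(X),\qquad
\theta_R^P(\lambda)^{-1}=\int_{\af_R^P}e^{-\lambda(X)}\hat\tau_R^P(X)\,dX.
\]
Inverses of Cartan matrices have nonnegative entries. Hence, for positive~$\lambda$, we have $\Re s_\alpha^P>0$ and the last integral converges. By a \emph{tube} we mean a set $\{\lambda:\|\Re\lambda\|<\varepsilon\}$.

Fix a maximal compact subgroup $\bK=\prod_v\bK_v$ of $G(\A)$ whose finite part is open and for which $G(\A)=Q(\A)\bK$. Let $H:G(\A)\to\af$ be the usual map~$H_Q$ followed by the projection to~$\af$. For $t\in\R$, let $r_t$ be the idele with components $e^{t/[F:\mathbb Q]}$ at the infinite places and $1$ elsewhere. For $X\in\af$, let $e^X\in A(F_\infty)\cap G(\A)^1$ be the usual element with $H(e^X)=X$; it acts on $\g_\beta(\A)$ as~$r_{\beta(X)}$.

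The quotients $[U]=U(F)\bs U(\A)$ and $[L]=L(F)\bs L(\A)^1$ are compact. On the adelic points of unipotent groups and vector spaces we take the measures of covolume one. They are preserved by $F$-isomorphisms of the underlying affine spaces, since the Jacobian is a constant in~$F^\times$. The groups $\bK_v$ have volume one, and the Haar measure on $G(\A)^1$ is
\begin{equation}\label{iwasawa}
dx=e^{-2\rho(X)}\,du\,dX\,dl\,dk,\qquad x=u\,e^Xl\,k,\quad l\in L(\A)^1,
\end{equation}
where $2\rho=\sum_{\beta>0}d_\beta\beta$.

\subsection{Principal unipotent elements}

Write $\uf=V\oplus\uf''$, where $V$ is the sum of the simple root spaces and $\uf''$ the sum of the other positive ones. Taking the $V$-component of the logarithm is a homomorphism $\pi:U\to V$ with kernel $U''=\exp\uf''$. Let $O$ be the set of $\nu\in V(F)$ all of whose components $\nu_\alpha$ are nonzero, and put $U^\circ=C\cap U$.

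We use the following textbook facts in characteristic zero (see \S11 of~\cite{Bou} and chapter~5 of~\cite{Ca}). A nonzero nilpotent element $\xi$ belongs to an $\mathfrak{sl}_2$-triple $(\xi,h,\eta)$ over its field of definition, and any $h\in[\xi,\g]$ with $[h,\xi]=2\xi$ can serve as the middle term. The sum of the eigenspaces of $\ad h$ with nonnegative eigenvalues depends only on~$\xi$. The corresponding subgroup is called the canonical parabolic of~$\exp\xi$. We also use that two parabolic subgroups defined over a field are rationally conjugate if they are conjugate, and that a rational unipotent element is rationally conjugate into the unipotent radical of a given minimal parabolic~\cite{BT}.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(i)] The variety $U^\circ$ is a single $Q$-conjugacy class, and $u\in U(F)$ belongs to it if and only if $\pi(u)\in O$. For $\nu\in O$, the $U$-conjugacy class of $\exp\nu$ is $(\exp\nu)U''$.
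\item[(ii)] For every field $F'\supset F$, the set $C(F')$ is the disjoint union of the sets $\delta^{-1}U^\circ(F')\delta$ with $\delta\in Q(F')\bs G(F')$.
\item[(iii)] For each $\alpha\in\Delta$ there is a polynomial $p_\alpha$ on~$V$ without zeros on~$\pi(U^\circ)$ that transforms under $L$ by an $F$-rational character extending~$2d_\alpha\alpha$.
\item[(iv)] The class of $\gamma\in M(F)$ induces $C$ if and only if $\gamma$ is a principal unipotent element of~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Kostant's construction of principal triples. Let $\nu\in O$. Embed $\nu_\alpha$ in a triple and replace the middle term by its component in~$\mathfrak l$. Complete this pair to a triple again and replace the last term by its component in~$\g_{-\alpha}$. The result is a triple $(\nu_\alpha,h_\alpha,\eta_\alpha)$ over $F$ in $\g_\alpha\times\mathfrak l\times\g_{-\alpha}$. The cocharacter with derivative $h_\alpha$ commutes with the maximal split torus~$A$ and therefore takes values in it. It also takes values in the derived group of the Levi subgroup with simple root~$\alpha$, and $\alpha(h_\alpha)=2$. So it is~$\check\alpha$.

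Choose $h=\sum c_\alpha h_\alpha$ with $\alpha(h)=2$ for all $\alpha\in\Delta$. As differences of simple roots are not roots, $(\nu,h,\sum c_\alpha\eta_\alpha)$ is a triple. The eigenvalues of $\ad h$ are even, the eigenspaces for $0$ and $2$ are $\mathfrak l$ and~$V$, and the canonical parabolic is~$Q$. The representation theory of $\mathfrak{sl}_2$ shows that $[\mathfrak l,\nu]=V$, that $[\uf,\nu]=\uf''$ and that the centraliser of $\nu$ in $G$ has dimension $\dim L$.

Orbits of unipotent groups in affine varieties are closed, so $\Ad(U)\nu=\nu+\uf''$. Moreover, $\Ad(Q)\nu$ is open in~$\uf$, so $(\exp\nu)U''\subset U^\circ$. Every element of $U^\circ$ has a centraliser of dimension $\dim L$ in~$G$, hence its $Q$-class is open in~$U$. There is only one open class. Its image under $\pi$ is the $L$-orbit of~$\nu$, on which no component vanishes. This proves~(i).

An element of $C$ lies in the unipotent radical of its canonical parabolic. Thus $U^\circ$ consists exactly of the elements of $C$ with canonical parabolic~$Q$, and (ii) follows. For~(iii), let $p_\alpha(v)$ be the determinant of $(\ad v_\alpha)^2:\g_{-\alpha}\to\g_\alpha$ in $F$-rational bases. It transforms as required, and $p_\alpha(\nu)\ne0$ because $h_\alpha$ acts on $\g_{-\alpha}$ as~$-2$.

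Both conditions in (iv) force $\gamma$ to be unipotent, so we may assume that $\gamma\in(U\cap M)(F)$. The induced class meets $\gamma N$ in a dense open subset. It therefore equals $C$ if and only if the dense subset $\gamma N(F)$ meets the open set~$U^\circ$. By (i), this means that $\pi(\gamma)_\alpha\ne0$ for all $\alpha\in\Delta^P$, and it remains to apply (i) to~$M$.
\end{proof}

\subsection{Theta series}

Let $W$ be an $F$-vector space of dimension $d\ge1$. A set of Schwartz-Bruhat functions on $W(\A)$ is \emph{bounded} if its members have a common compact support and a common open group of periods in the finite-adelic variable, and if each Schwartz seminorm in the archimedean variable is bounded on it. For a family of distributions, $D=O(b)$ means that $D(\phi)=O(b)$ uniformly on every bounded set. If $D=O(b)$ and $D'=O(b')$, then $D\otimes D'=O(bb')$, because applying $D/b$ in the first variable carries bounded sets to bounded sets.

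Let $\mu$ be the Haar measure on $W(\A)$ and put
\[
\Theta^t(\phi)=e^{-td}\sum_{0\ne\xi\in W(F)}\phi(r_t^{-1}\xi),\qquad
\bar\Theta^t(\phi)=\Theta^t(\phi)+e^{-td}\phi(0).
\]
When $W=\g_\beta$, we attach an index $\beta$ to these distributions.

\begin{lemma}\label{poisson}
For $t\le0$ we have $\Theta^t=O(e^{-j|t|})$ for every~$j$. For $t$ bounded below, $\Theta^t-\mu$ and $\bar\Theta^t-\mu$ are $O(e^{-t})$. In particular, for all real~$t$,
\[
\Theta^t=O(1),\qquad \Psi^t:=\Theta^t-\one_{t>0}\,\mu=O(e^{-|t|}).
\]
\end{lemma}

\begin{proof}
For $t\le0$ we are summing a rapidly decreasing function over the nonzero points of a fixed lattice in $W(F_\infty)$, dilated by $e^{|t|/[F:\mathbb Q]}$. This gives the first bound, and also the second one for bounded negative~$t$. For $t\ge0$, apply the first bound to the last term in the Poisson formula $\bar\Theta^t(\phi)=\mu(\phi)+e^{-td}\Theta^{-t}(\hat\phi)$.
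\end{proof}

\subsection{Alternating sums}

Fix a Weyl-invariant scalar product on~$\af$. Expanding $Y$ in the basis of coroots, we get
\begin{equation}\label{scalar}
(X,Y)=\sum_{\alpha\in\Delta}\tfrac12\|\check\alpha\|^2\,\alpha(X)\,\varpi_\alpha(Y).
\end{equation}
We call $(P,P')$ an \emph{$\alpha$-pair} if $\Delta^{P'}$ is the disjoint union of $\Delta^P$ and~$\{\alpha\}$.

\begin{lemma}\label{cancel}
There is $\kappa>0$ with the following property. Let $X,T\in\af$, and let $b_P$ be complex numbers such that $|b_P|\le B$ for all~$P$ and
\begin{equation}\label{pair}
\bigl|b_{P'}-\one_{\alpha(X)>0}\,b_P\bigr|\le Be^{-|\alpha(X)|}
\end{equation}
for all $\alpha\in\Delta$ and all $\alpha$-pairs $(P,P')$. Then
\[
\Bigl|\sum_P\epsilon_P\hat\tau_P(X-T)\,b_P\Bigr|\le2^{|\Delta|}B\,e^{-\kappa(\|X\|-2\|T\|)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|X\|>2\|T\|$, so that $(X,X-T)\ge\frac12\|X\|^2$. By~\eqref{scalar}, there is a simple root $\alpha$ with
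\[
\alpha(X)\,\varpi_\alpha(X-T)\ge c_1\|X\|^2,
\]
while $|\varpi_\alpha(X-T)|\le c_2\|X\|$. Here $c_1,c_2>0$ depend only on the root system and the norm. Thus $\alpha(X)$ and $\varpi_\alpha(X-T)$ have the same sign, and $|\alpha(X)|\ge\kappa\|X\|$ with $\kappa=c_1/c_2$. For every $\alpha$-pair we therefore have $\hat\tau_P(X-T)=\one_{\alpha(X)>0}\,\hat\tau_{P'}(X-T)$, and our sum equals
\[
\sum_{\alpha\text{-pairs}}\epsilon_{P'}\hat\tau_{P'}(X-T)\bigl(b_{P'}-\one_{\alpha(X)>0}\,b_P\bigr).
\]
Now apply~\eqref{pair}.
\end{proof}

The weights in the final formula come from Arthur's functions
\[
\Gamma'_P(Y,X)=\prod_{\alpha\notin\Delta^P}\bigl(\one_{\alpha(Y)>0}-\one_{\varpi_\alpha(Y-X)>0}\bigr),\qquad Y\in\af_P,\ X\in\af.
\]
In section~2 of~\cite{A-inv} they are defined by the equivalent recursion
\begin{equation}\label{arthur}
\hat\tau_R(Y-X)=\sum_{P\supset R}\epsilon_P\,\hat\tau_R^P(Y)\,\Gamma'_P(Y_P,X).
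\end{equation}
If $\Gamma'_P(Y,X)\ne0$, then $(Y,Y-X)\le0$ by~\eqref{scalar}, whence $\|Y\|\le\|X\|$. So we have entire functions of~$\lambda$
\begin{equation}\label{vbound}
v_P(\lambda,X)=\int_{\af_P}e^{-\lambda(Y)}\Gamma'_P(Y,X)\,dY
=O\bigl((1+\|X\|)^{|\Delta|}e^{\|\Re\lambda\|\,\|X\|}\bigr).
\end{equation}
The value $v_P(X)=v_P(0,X)$ is a polynomial in~$X_P$ (Lemma~2.2 of~\cite{A-inv}). For positive~$\lambda$, the Laplace transform of~\eqref{arthur} over $\af_R$ reads
\begin{equation}\label{split}
\epsilon_R\,e^{-\lambda(X_R)}\theta_R(\lambda)^{-1}
=\sum_{P\supset R}\epsilon_R^P\,\theta_R^P(\lambda)^{-1}v_P(\lambda,X).
\end{equation}

\section{Unfolding the kernel}

Let $U_M=U\cap M$, and let $U_M^\circ$ be the analogue of $U^\circ$ for~$M$. The function
\[
\Phi_P(x)=\sum_{\gamma\in U_M^\circ(F)}\int_{N(\A)}f(x^{-1}\gamma nx)\,dn
\]
is left-invariant under $Q(F)N(\A)$. By Lemma~\ref{structure}(iv), and (ii) applied to~$M$, the kernel $K_{P,C}(x)$ is the sum of $\Phi_P(\delta x)$ over $\delta\in Q(F)\bs P(F)$. Hence the integrand of $J^T(f)$ equals
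\begin{equation}\label{unfold}
\sum_{\delta\in Q(F)\bs G(F)}\Phi^T(\delta x),\qquad
\Phi^T(x)=\sum_P\epsilon_P\hat\tau_P(H(x)-T)\,\Phi_P(x).
\end{equation}
Only finitely many nonzero terms have been rearranged here. Indeed, $f$ has compact support, and for given $x$ the factor $\hat\tau_P(H(\delta x)-T)$ vanishes for almost all $\delta\in P(F)\bs G(F)$ (Lemma~5.1 of~\cite{A-trI}).

\begin{theorem}\label{conv}
Let $f\in C_c^\infty(G(\A)^1)$ and $T\in\af$. Then
\[
\Phi^T(x)=O\bigl(e^{2\rho(H(x))-\kappa\|H(x)\|}\bigr)
\]
on $G(\A)^1$. Consequently, the integral
\[
J^T(f,\lambda)=\int_{Q(F)\bs G(\A)^1}e^{-\lambda(H(x))}\Phi^T(x)\,dx
\]
converges absolutely for $\|\Re\lambda\|<\kappa$. The integral $J^T(f)$ converges absolutely, too, and equals $J^T(f,0)$.
\end{theorem}

\begin{proof}
The consequences follow from the bound by \eqref{iwasawa} and~\eqref{unfold}. Put $X=H(x)$ and $b_P=e^{-2\rho(X)}\Phi_P(x)$. We check the conditions of Lemma~\ref{cancel} with $B$ independent of~$x$. We may assume that $x=u\,e^Xlk$ with $l$ in a fixed compact set.

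If $f(x^{-1}\gamma nx)\ne0$ for a term of~$\Phi_P$, then $e^{-X}u^{-1}\gamma nu\,e^X$ lies in a fixed compact subset of~$U(\A)$. For $\beta\in\Delta^P$, the $\beta$-component of its image under $\pi$ is $r_{\beta(X)}^{-1}\pi(\gamma)_\beta$, and $\pi(\gamma)_\beta$ is a nonzero rational vector. So there is $c\ge0$ such that
\begin{equation}\label{support}
b_P=0\quad\text{unless}\quad\beta(X)\ge-c\ \text{ for all }\beta\in\Delta^P.
\end{equation}
Now fix~$P'$. If $\beta(X)<-c$ for some $\beta\in\Delta^{P'}$, then $b_{P'}=0$. For an $\alpha$-pair $(P,P')$, the term $\one_{\alpha(X)>0}\,b_P$ vanishes as well: its first factor is zero if $\beta=\alpha$, and its second one otherwise. In this case there is nothing to check.

Suppose then that $\beta(X)\ge-c$ for all $\beta\in\Delta^{P'}$. All roots occurring in $\uf\cap\mf'$ are then bounded below on~$X$. The functions $\Phi_P$ with $P\subset P'$ are left-invariant under $U(F)N'(\A)$, so we may take $u$ in a fixed compact subset of~$U_{M'}(\A)$. Then $x=e^Xy$ with $y=(e^{-X}ue^X)lk$ in a fixed compact set, and the functions $f_y(\xi)=f(y^{-1}\exp(\xi)y)$ on $\uf(\A)$ form a bounded set. The logarithm maps $\gamma N$ onto $\log\gamma+\nf$. Thus Lemma~\ref{structure}(i) for $M$ gives, for all $P\subset P'$,
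\[
b_P=\Bigl(\bigotimes_{\beta>0}D_{P,\beta}\Bigr)(f_y),\qquad
D_{P,\beta}=\begin{cases}
\mu_\beta&\text{if }\g_\beta\subset\nf,\\
\Theta_\beta^{\beta(X)}&\text{if }\beta\in\Delta^P,\\
\bar\Theta_\beta^{\beta(X)}&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{poisson}, every factor is $O(1)$, and so is~$b_P$.

For an $\alpha$-pair $(P,P')$, the factors $D_{P,\beta}$ and $D_{P',\beta}$ differ only if $\g_\beta\subset\nf\cap\mf'$. In that case $\beta-\alpha$ is a sum of roots from~$\Delta^{P'}$, possibly empty, so that $\beta(X)\ge\alpha(X)-O(1)$. Hence $D_{P',\beta}-D_{P,\beta}=O(e^{-\alpha(X)})$ by Lemma~\ref{poisson}. Exchanging the factors one by one, we find $b_{P'}-b_P=O(e^{-\alpha(X)})$. This is \eqref{pair} when $\alpha(X)>0$. When $-c\le\alpha(X)\le0$, the boundedness of $b_{P'}$ suffices.
\end{proof}

\section{Passage to zeta integrals}

Put $V_P=V\cap\nf$ and $2\rho_V=\sum_{\alpha\in\Delta}d_\alpha\alpha$, and let $O^P\subset(V\cap\mf)(F)$ be the analogue of $O$ for~$M$. For a Schwartz-Bruhat function $\varphi$ on $V(\A)$, define
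\begin{align}
E_P(\varphi,X)&=e^{-2\rho_V(X)}\int_{[L]}\sum_{\nu\in O^P}\int_{V_P(\A)}
\varphi\bigl(\Ad(e^Xl)^{-1}(\nu+v)\bigr)\,dv\,dl\notag\\
&=\int_{[L]}\Bigl(\bigotimes_{\alpha\in\Delta^P}\Theta_\alpha^{\alpha(X)}
\otimes\bigotimes_{\alpha\notin\Delta^P}\mu_\alpha\Bigr)(\varphi\circ\Ad l^{-1})\,dl.\label{tensor}
\end{align}
This depends only on~$X^P$. The zeta integrals of~\cite{Ho} are
\begin{align*}
Z_P(\varphi,\lambda)&=\int_{\af^P}e^{-\lambda(X)}E_P(\varphi,X)\,dX,\\
Z^T(\varphi,\lambda)&=\int_\af e^{-\lambda(X)}\sum_P\epsilon_P\hat\tau_P(X-T)\,E_P(\varphi,X)\,dX.
\end{align*}
Let $\varphi^P$ be the function on $(V\cap\mf)(\A)$ obtained by integrating $\varphi$ over~$V_P(\A)$. It is clear from~\eqref{tensor} that, for $R\subset P$, the integral $Z_R(\varphi,\lambda)$ does not change if $(G,R,\varphi)$ is replaced by $(M,R\cap M,\varphi^P)$.

The next theorem contains Lemma~9 of~\cite{Ho} and, now without hypotheses, the case of the principal class in Lemma~7 there.

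\begin{theorem}\label{zeta}
\begin{enumerate}
\item[(i)] The integral-sum $Z_P(\varphi,\lambda)$ converges absolutely for positive~$\lambda$. Its product with $\prod_{\alpha\in\Delta^P}s_\alpha^P$ extends holomorphically to the region where all $\Re s_\alpha^P>-1$.
\item[(ii)] The integral $Z^T(\varphi,\lambda)$ converges absolutely and is holomorphic on the tube $\|\Re\lambda\|<\kappa$. For positive $\lambda$ it can be evaluated term by term, with the result
\[
Z^T(\varphi,\lambda)=\sum_P\epsilon_PZ_P(\varphi,\lambda)\,e^{-\lambda(T_P)}\theta_P(\lambda)^{-1}.
\]
\item[(iii)] On that tube we have $J^T(f,\lambda)=Z^T(f_V,\lambda)$, where
\[
f_V(v)=\int_\bK\int_{\uf''(\A)}f(k^{-1}\exp(v+\xi)k)\,d\xi\,dk.
\]
For positive~$\lambda$, the equality holds for the term of each $P$ separately. In particular, $J^T(f)=Z^T(f_V,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In~\eqref{tensor} we may keep $l$ in a compact set, so that the functions $\varphi\circ\Ad l^{-1}$ form a bounded set.

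(i) Use the coordinates $t_\alpha=\alpha(X)$ on~$\af^P$. The convergence for $\Re s_\alpha^P>0$ follows from Lemma~\ref{poisson}, applied to a Schwartz-Bruhat majorant of~$|\varphi|$. Now substitute $\Theta^t=\one_{t>0}\,\mu+\Psi^t$ in~\eqref{tensor} and expand. Integrating a factor of the first kind against $e^{-s_\alpha^Pt_\alpha}$ produces $\mu_\alpha/s_\alpha^P$. The integral over the remaining variables converges for $\Re s_\alpha^P>-1$ by Lemma~\ref{poisson}.

(ii) For an $\alpha$-pair, $E_{P'}-\one_{\alpha(X)>0}E_P$ arises from the expression~\eqref{tensor} for $E_{P'}$ when $\Theta_\alpha$ is replaced by~$\Psi_\alpha$. So the numbers $b_P=E_P(\varphi,X)$ satisfy the conditions of Lemma~\ref{cancel} with $B$ independent of~$X$, and the first assertion follows. For the second one, integrate the term of $P$ over $\af^P$ and $\af_P$ separately.

(iii) Let $\gamma=\exp\nu$ with $\nu\in O$. By Lemma~\ref{structure}(i), conjugation defines an $F$-isomorphism $U^\gamma\bs U\to\gamma U''$. As the groups are unipotent, $U^\gamma\bs U$ is an affine space and the projection from $U$ has a regular section over~$F$. We thus obtain a bijection of $U^\gamma(F)\bs U(F)$ with $\gamma U''(F)$ and a measure-preserving bijection of $U^\gamma(\A)\bs U(\A)$ with~$\gamma U''(\A)$. Since $[U^\gamma]$ has volume one, unfolding gives
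\[
\int_{[U]}\sum_{\eta\in U''(F)}\psi(u^{-1}\gamma\eta u)\,du
=\int_{\uf''(\A)}\psi(\exp(\nu+\xi))\,d\xi
\]
for $\psi\in C_c(U(\A))$. We apply this to the group $M$ and the function $\psi(u)=\int_{N(\A)}f(y^{-1}uny)\,dn$, and sum over $\nu\in O^P$. In view of $(\uf''\cap\mf)\oplus\nf=V_P\oplus\uf''$, the outcome is
\[
\int_{[U]}\Phi_P(uy)\,du=\sum_{\nu\in O^P}\int_{V_P(\A)}\int_{\uf''(\A)}
f(y^{-1}\exp(\nu+v+\xi)y)\,d\xi\,dv.
\]
Take $y=e^Xlk$ and replace $\xi$ by $\Ad(e^Xl)\xi$, which has Jacobian $e^{2\rho(X)-2\rho_V(X)}$. Then
\[
e^{-2\rho(X)}\int_\bK\int_{[L]}\int_{[U]}\Phi_P(u\,e^Xlk)\,du\,dl\,dk=E_P(f_V,X).
\]
The assertions follow from this by \eqref{iwasawa} and Theorem~\ref{conv}. For the individual terms, absolute convergence is supplied by (i), applied to a smooth compactly supported majorant of~$|f|$.
\end{proof}

\section{The explicit formula}

\subsection{Local conjugacy classes}

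Let $S$ be a finite set of places containing the infinite ones. We write the measure on $U(\A)$ as a product of Haar measures on $U(F_S)$ and~$U(\A^S)$. Since $U^\circ$ is homogeneous under~$Q$, the set $U^\circ(F_S)$ is a finite union of open $Q(F_S)$-conjugacy classes (see sections 3.1 and~6.4 of~\cite{PR}). We fix representatives~$\gamma$ and denote their classes by~$\Omega_\gamma$. From now on, sums over $\gamma$ run through these representatives. By Lemma~\ref{structure}(ii), they also represent the $G(F_S)$-classes in~$C(F_S)$, and $G^\gamma(F_S)\subset Q(F_S)$.

For $u=q^{-1}\gamma q\in\Omega_\gamma$, put $H_\gamma(u)=H(q)$. This is well defined, because Lemma~\ref{structure}(iii) gives
\[
\alpha(H_\gamma(u))=\frac1{2d_\alpha}\log\left|\frac{p_\alpha(\pi(\gamma))}{p_\alpha(\pi(u))}\right|_S.
\]
It follows that each $\alpha(H_\gamma)$ is bounded below on bounded subsets of~$U(F_S)$. It also follows that $e^{\varepsilon\|H_\gamma\|}$ is integrable over such subsets for small $\varepsilon>0$, since a small negative power of the absolute value of a nonzero polynomial over a local field is locally integrable. (Make the polynomial monic in one variable, factor it and use H\"older's inequality.)

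Under conjugation, the measure $du$ on $\Omega_\gamma$ transforms by the modular character of~$Q(F_S)$. As in~\cite{Rao}, its average over $\bK_S$ is therefore an invariant measure on the $G(F_S)$-class of~$\gamma$. With this normalisation, we have for $f_S\in C_c^\infty(G(F_S)^1)$ and functions $w$ on~$\af$
\begin{equation}\label{rao}
\int_{G^\gamma(F_S)\bs G(F_S)}f_S(x^{-1}\gamma x)\,w(H(x))\,dx
=\int_{\Omega_\gamma}\phi(u)\,w(H_\gamma(u))\,du,
\end{equation}
where $\phi(u)=\int_{\bK_S}f_S(k^{-1}uk)\,dk$. For any $\phi\in C_c^\infty(U(F_S))$, set
\[
\phi^\flat(v)=\int_{\uf''(\A)}(\phi\otimes\one_{\bK^S})(\exp(v+\xi))\,d\xi,\qquad v\in V(\A).
\]
If $f=f_S\otimes\one_{\bK^S}$ and $\phi$ is as in~\eqref{rao}, then $f_V=\phi^\flat$.

\subsection{Coefficients}

The following identity characterises the zeta functions in section~5.3 of~\cite{Ho}.

\begin{lemma}\label{dirichlet}
For positive $\lambda$, there are unique numbers $\zeta_P(S,\gamma,\lambda)$ such that, for all $\phi\in C_c^\infty(U(F_S))$,
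\[
Z_P(\phi^\flat,\lambda)=\sum_\gamma\zeta_P(S,\gamma,\lambda)
\int_{\Omega_\gamma}\phi(u)\,e^{-\lambda(H_\gamma(u)^P)}\,du.
\]
They extend meromorphically to a tube, on which the function
\begin{equation}\label{coeff}
a_P(S,\gamma,\lambda)=\sum_{R\subset P}\epsilon_R^P\,\zeta_R(S,\gamma,\lambda)\,\theta_R^P(\lambda)^{-1}
\end{equation}
is holomorphic.
\end{lemma}

\begin{proof}
By Theorem~\ref{zeta}(i), the functional $\phi\mapsto Z_P(\phi^\flat,\lambda)$ is a complex Radon measure on~$U(F_S)$. It is a superposition of Lebesgue measures on $L(F_S)$-conjugates of the sets $\exp(\nu+V_P+\uf'')(F_S)$ with $\nu\in O^P$. Each variety $\exp(\nu+V_P+\uf'')$ meets the Zariski-open set~$U^\circ$ by Lemma~\ref{structure}(i). So the complement of $U^\circ(F_S)$ is a null set.

Replace $\phi(u)$ by $\phi(q^{-1}uq)$ with $q\in Q(F_S)$. If $q\in U(F_S)$, this does not affect~$\phi^\flat$. If $q\in L(F_S)$, it turns $\phi^\flat$ into $e^{(2\rho-2\rho_V)(H(q))}\phi^\flat\circ\Ad q^{-1}$. In either case $E_P(\phi^\flat,X)$ becomes $e^{2\rho(H(q))}E_P(\phi^\flat,X+H(q))$, and our functional is multiplied by
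\[
e^{2\rho(H(q))+\lambda(H(q)^P)}.
\]
The measure $e^{-\lambda(H_\gamma(u)^P)}du$ on the homogeneous space $\Omega_\gamma$ transforms in the same way. The two are therefore proportional on~$\Omega_\gamma$, which proves the first assertion.

Now choose nonnegative $\phi_j\in C_c^\infty(\Omega_\gamma)$ of integral one whose supports shrink to~$\gamma$. Then
\[
Z_R(\phi_j^\flat,\lambda)=\zeta_R(S,\gamma,\lambda)\,m_{R,j}(\lambda)
\]
with entire functions $m_{R,j}$ that tend to $1$ locally uniformly. By Theorem~\ref{zeta}(i), $\zeta_R$ is meromorphic on a tube and holomorphic there outside the hyperplanes $s_\alpha^R=0$. By Theorem~\ref{zeta}(ii), applied to the group $M$ with $T=0$, the functions
\[
\sum_{R\subset P}\epsilon_R^P\,Z_R(\phi_j^\flat,\lambda)\,\theta_R^P(\lambda)^{-1}
\]
are holomorphic on a tube independent of~$j$. They converge to $a_P(S,\gamma,\lambda)$ locally uniformly outside finitely many hyperplanes. Every point of the tube is the centre of a small disc whose boundary avoids these hyperplanes. Cauchy's formula on this disc and its nearby translates shows that the sequence converges locally uniformly on the whole tube. So its limit is holomorphic.
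\end{proof}

Note that $\zeta_R(S,\gamma,\lambda)$ is simply the density at $\gamma$ of the measure considered in the proof. For $R\subset P$, that measure is invariant under translation by~$N(F_S)$. Hence $a_P$ depends on $\gamma$ only through the coset~$\gamma N(F_S)$.

\subsection{Weight factors}

\begin{theorem}\label{main}
Let $T\in\af$ and $f=f_S\otimes\one_{\bK^S}$ with $f_S\in C_c^\infty(G(F_S)^1)$. Then
\[
J^T(f)=\sum_\gamma\sum_Pa_P(S,\gamma,0)
\int_{G^\gamma(F_S)\bs G(F_S)}f_S(x^{-1}\gamma x)\,v_P(T-H(x))\,dx,
\]
and the integrals converge absolutely.
\end{theorem}

\begin{proof}
Let $\phi$ be as in~\eqref{rao}, and abbreviate $X=T-H_\gamma(u)$, so that $H_\gamma(u)^R+T_R=H_\gamma(u)+X_R$. For positive $\lambda$ with small real part, Theorem~\ref{zeta}, Lemma~\ref{dirichlet} and~\eqref{split} give
\begin{align*}
J^T(f,\lambda)
&=\sum_\gamma\int_{\Omega_\gamma}\phi(u)\,e^{-\lambda(H_\gamma(u))}
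\sum_R\zeta_R(S,\gamma,\lambda)\,\epsilon_R\,e^{-\lambda(X_R)}\theta_R(\lambda)^{-1}\,du\\
&=\sum_\gamma\sum_Pa_P(S,\gamma,\lambda)
\int_{\Omega_\gamma}\phi(u)\,e^{-\lambda(H_\gamma(u))}v_P(\lambda,X)\,du.
\end{align*}
By \eqref{vbound} and the local integrability of $e^{\varepsilon\|H_\gamma\|}$, the last integrals converge absolutely and are holomorphic on a tube. So are $J^T(f,\lambda)$ and the functions~$a_P$. The identity therefore persists at $\lambda=0$, and it remains to apply~\eqref{rao}.
\end{proof}

This is the formula of section~5.3 of~\cite{Ho}. In the notation used there, we have $a_P=\epsilon_Q^P(\tilde\zeta_Q^P)'$. By Lemma~2.2 of~\cite{A-inv}, the limit that defines the weight $w_P^T(x)$ equals $\epsilon_Pv_P(T-H(x))$. The two signs combine to the factor $\epsilon_Q$ in front of Hoffmann's sum. (In the arXiv version, the sign $\epsilon_P$ is missing from the subsequent closed expression for that limit.)

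\section{Examples}

Let $G$ be split and adjoint with a fixed Chevalley basis, and let $\bK_v$ be the group of integral points for $v\notin S$. We give $U(\A^S)\cap\bK^S$ volume one. The simple roots identify $L$ with $\mathbb G_m^\Delta$ and $V$ with~$\mathbb G_a^\Delta$. There is only one class~$\Omega_\gamma$, and we take $\gamma=\exp(1,\dots,1)$. Then $\alpha(H_\gamma(u))=-\log|\pi(u)_\alpha|_S$.

For decomposable functions, $Z_P$ is a product of Tate integrals. Their Euler factors outside $S$ make up partial Dedekind zeta functions, and the constants are fixed by the residues found in the proof of Theorem~\ref{zeta}(i). Put
\[
z(s)=\frac{\zeta_F^S(1+s)}{\operatorname{res}_{s'=1}\zeta_F^S(s')}=\frac1s+z_0+z_1s+\cdots
\]
and use the Lebesgue measure on $\af^P$ in the coordinates $\alpha\in\Delta^P$. Then
\[
\zeta_P(S,\gamma,\lambda)=\vol[L]\prod_{\alpha\in\Delta^P}z(s_\alpha^P).
\]

\subsection{Projective linear group of rank 1}

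For $G=\PGL_2$ and $\lambda=s\alpha$, we have $a_Q=\vol[L]$ and $a_G=\vol[L]\,(z(s)-1/s)$. Theorem~\ref{main} becomes the classical formula
\[
J^T(f)=\vol[L]\int_{F_S}\phi\begin{pmatrix}1&y\\0&1\end{pmatrix}
\bigl(z_0+\log|y|_S+\alpha(T)\bigr)\,dy.
\]

\subsection{Projective linear group of rank 2}

For $G=\PGL_3$ and $\lambda=s_1\alpha_1+s_2\alpha_2$, the quotient $a_G(S,\gamma,\lambda)/\vol[L]$ equals
\[
z(s_1)z(s_2)-\frac{z(s_1-s_2/2)}{s_2}-\frac{z(s_2-s_1/2)}{s_1}+\frac3{(2s_1-s_2)(2s_2-s_1)}.
\]
The terms of degrees $-2$ and $-1$ cancel, as Lemma~\ref{dirichlet} predicts, and we are left with
\[
a_G(S,\gamma,0)=\vol[L]\,(z_0^2+z_1).
\]
Up to a normalising constant, this is the coefficient of the regular orbit of $\GL_3$ given by Theorem~1.2.2.2 of~\cite{Ch2}.

\end{document}
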